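# Existence of the Thermodynamic Limit of the Lanczos Tri-Diagonal Form for Quantum Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formula $\mathcal E_0=\inf[\alpha(z)-2\beta(z)]$ of Hollenberg and Witte presupposes that the Lanczos coefficients $\alpha_n(N)$ and $\beta_n(N)$ converge at fixed $z=n/N$. We prove this convergence, for all $z$, for every translation-invariant finite-range spin chain and every periodic product trial state without an exact revival. The limit minimises an explicit convex function of two variables, and $\alpha(z)-2\beta(z)$ is the energy density reached after $zN$ iterations. Necessary and sufficient conditions are found for the infimum to equal $\mathcal E_0$ and for it to be attained. The Heisenberg chain with the Néel state is covered. Some hypothesis is needed: we exhibit an extensive system with revivals for which the limit does not exist and $\alpha_n-2\beta_n$ falls below $\mathcal E_0$.

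## I. Introduction

Few methods for strongly interacting systems work directly in the bulk limit without a small parameter. The analytic Lanczos method is one of them. It replaces the many-body Hamiltonian by two functions of one variable, and its validity depends on whether these functions exist.

Let $H_N$ be the Hamiltonian of $N$ sites and $\psi_N$ a trial state, and let $\mu_N$ be the distribution of $H_N/N$ in $\psi_N$. The Lanczos vectors are $p_n(H_N/N)\psi_N$, where the $p_n$ are the orthonormal polynomials of $\mu_N$:
$$x\,p_n=\beta_{n+1}(N)\,p_{n+1}+\alpha_n(N)\,p_n+\beta_n(N)\,p_{n-1},\qquad \beta_0=0 .$$
On the first $n$ vectors, $H_N/N$ is represented by a tri-diagonal matrix $T_n$.

Hollenberg and Witte [1] inferred from the first terms of a cluster expansion that the coefficients tend to functions of $z=n/N$, and deduced
$$\mathcal E_0=\inf_{z>0}\,[\alpha(z)-2\beta(z)] . \tag{1}$$
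Witte and Bessis [2] established the scaling order by order in $1/N$, without a bound on the remainder. They also obtained equations for $\alpha$ and $\beta$ by replacing $\mu_N$ with a smooth saddle-point density and using the Coulomb fluid method of Chen and Ismail [3]. Witte [4] treated the XY chain in this way.

However, $\mu_N$ is discrete, and a polynomial of degree $zN$ resolves energy differences of order one. Section IV shows that the replacement can give the wrong answer. The rigorous theories for varying weights assume a density [5] or a regular array of nodes [6], and an interacting system supplies neither.

In this paper the limit is proved for chains. Consider a ring of finite-dimensional sites with
$$H_N=\sum_{j=1}^N h_{j,j+1},\qquad \|h\|\le J,\qquad \psi_N=\phi^{\otimes N}.$$
Grouping sites brings every periodic finite-range interaction and periodic product state to this form. Put $Z_N(\zeta)=\langle\psi_N|e^{\zeta H_N}|\psi_N\rangle$. A *revival* is a time $s>0$ such that $|Z_N(is)|=1$ for all $N\ge2$. Its absence can be certified on small rings, by finding two incommensurate gaps between levels which overlap the trial state.

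Define
$$F(t)=\lim_{N\to\infty}\frac1N\log Z_N(t),\qquad I(x)=\sup_{t\in\mathbb R}\,[tx-F(t)],\qquad e_\pm=\lim_{t\to\pm\infty}F'(t).$$
For $z>0$ let $(\alpha(z),\beta(z))$ be the minimiser of
$$\frac1\pi\int_0^\pi I(\alpha+2\beta\cos\theta)\,d\theta-2z\log\beta,\qquad e_-\le\alpha-2\beta<\alpha+2\beta\le e_+ , \tag{2}$$
and set $\alpha(0)=F'(0)$, $\beta(0)=0$.

**Theorem 1.** *Suppose there is no revival. Then these quantities are well defined, $\alpha$ and $\beta$ are continuous, and the following hold.*

*(a) For every finite $z_0$, the recursion runs beyond step $z_0N$ when $N$ is large, and*
$$\max_{n\le z_0N}\Big(|\alpha_n(N)-\alpha(n/N)|+|\beta_n(N)-\beta(n/N)|\Big)\longrightarrow0 .$$

*(b) If $n/N\to z$, the lowest eigenvalue of $T_n$ tends to $\alpha(z)-2\beta(z)$. This function is non-increasing, with infimum $e_-$.*

*(c) Formula (1) gives the ground state energy density if and only if*
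$$\liminf_{N\to\infty}\frac1N\log\mu_N\big((-\infty,\mathcal E_0+\epsilon)\big)>-\infty\quad\text{for every }\epsilon>0 .$$

*(d) The infimum is attained if and only if $S=\int_{-\infty}^0\sqrt{F'(t)-e_-}\,dt$ is finite. It is then attained at every $z>S\sqrt{e_+-e_-}/\pi$.*

When the constraints in (2) are inactive, the stationarity conditions are the equations of [2,4]. For the values of $z$ in (d), those equations no longer hold.

## II. Thermodynamic Limit of the Energy Distribution

Only two properties of $\mu_N$ will be needed in Section III.

**(A)** $F$ exists on $\mathbb R$ and is differentiable and strictly convex.

**(B)** For all but countably many $t$, with $x=F'(t)$, there are constants $\kappa_N>0$ such that the measures
$$\nu_N(du)=\kappa_N\,e^{tu}\,\mu_N(x+du/N)$$
converge vaguely to Lebesgue measure, and $\sup_{N,v}\nu_N([v,v+1])<\infty$.

Here $u$ is the total energy measured from $Nx$, so (B) is a local limit theorem in windows of order one. In this section we prove (A) and (B) for chains without revival. Constants may depend on $t$ and $s$, but not on $N$.

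### Cutting bonds

We use Araki's estimate [7]. Let $H$ be $H_N$ with any set of bonds deleted, let $O$ act on one site or one bond, and let $\zeta$ lie in a bounded set. Then
$$e^{\zeta H}Oe^{-\zeta H}=\sum_{k\ge0}O_k,\qquad \|O_k\|\le \frac{C^{k+1}}{k!}\|O\|, \tag{3}$$
where $O_0+\dots+O_k$ is the left side with $H$ restricted to the sites within distance $k$ of $O$. The estimate is stated for open chains, with no translation invariance required. A ring becomes such a chain when folded about $O$.

Let $H'$ be $H$ with one more bond deleted. The Dyson series and (3) show that $e^{\zeta H}e^{-\zeta H'}$ and its inverse are bounded uniformly in $N$. They also show that this operator is within $\epsilon_k$ of one supported within distance $k$ of the bond, where $\epsilon_k\to0$.

Since $Z_N(t)=\|e^{tH_N/2}\psi_N\|^2$, deleting a bond changes $\log Z_N(t)$ by $O(1)$. Thus $\log Z_N(t)$ is additive in $N$ up to $O(1)$. Hence $F$ exists, is the same for open chains, and satisfies
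$$C^{-1}\le Z_N(t)\,e^{-NF(t)}\le C . \tag{4}$$
Ogata [8] proved that $F$ is differentiable on $\mathbb R$ for every $C^*$-finitely correlated state, and in particular for product states.

### The transfer operator

We use a continuous-time form of the quantum transfer matrix [9]. Write $h=\sum_{k=1}^m l_k\otimes r_k$ and expand $e^{\zeta H_N}$ as a time-ordered series on $[0,1]$. Each bond then carries a history $X$, a finite set of times labelled by $1,\dots,m$. With Lebesgue measure on the ordered times and counting measure on the labels, $\int C^{|X|}dX=e^{mC}$.

Let $\mathcal T_\zeta(X,Y)$ be $\zeta^{|Y|}$ times the expectation in $\phi$ of the time-ordered product of the $r_k$ from $X$ and the $l_k$ from $Y$. This kernel is bounded by $C^{|X|+|Y|}$, so $\mathcal T_\zeta$ is an entire family of Hilbert–Schmidt operators. Because $\psi_N$ is a product state,
$$Z_N(\zeta)=\operatorname{Tr}\mathcal T_\zeta^N=\sum_j\lambda_j(\zeta)^N,\qquad N\ge2, \tag{5}$$
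where eigenvalues are counted with algebraic multiplicity.

Let $\varrho(\zeta)$ be the spectral radius. If $\varrho(\zeta)>0$, then
$$|Z_N(\zeta)|\le\|\mathcal T_\zeta\|_2^2\,\varrho(\zeta)^{N-2},\qquad \limsup_N\,|Z_N(\zeta)|\,\varrho(\zeta)^{-N}\ge1 . \tag{6}$$
The first bound is Weyl's inequality. The second holds because the Cesàro mean of $|Z_N|^2\varrho^{-2N}$ tends to the sum of the squared multiplicities of the eigenvalues of modulus $\varrho$. By (4), $\varrho(t)=e^{F(t)}$ for real $t$.

**Lemma 1.** *If there is no revival, then $\varrho(t+is)<e^{F(t)}$ for all real $t$ and all real $s\ne0$.*

*Proof.* Put $\Psi=Z_N(t)^{-1/2}e^{tH_N/2}\psi_N$ and $\Psi'=e^{isH_N}\Psi$. By (4) and (6), it suffices to prove $\langle\Psi|\Psi'\rangle\to0$.

*Step 1: the evolved trial state differs locally from the original.* Let $\Pi_j=1-|\phi\rangle\langle\phi|$ at site $j$, and put
$$D=e^{isH_N}\Pi_1e^{-isH_N},\qquad d_N=\|D\psi_N\| .$$
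By (3), $d_N$ converges faster than any exponential. Suppose that its limit is zero. From $1-|\psi_N\rangle\langle\psi_N|\le\sum_j\Pi_j$ we get $0\le1-|Z_N(is)|^2\le Nd_N^2$. With $\lambda_j=\lambda_j(is)$, the function
$$\sum_{N\ge2}\big(|Z_N(is)|^2-1\big)w^N=\sum_{j,k}\frac{(\lambda_j\bar\lambda_kw)^2}{1-\lambda_j\bar\lambda_kw}-\frac{w^2}{1-w}$$
is therefore entire. The poles cancel only if there is exactly one non-zero eigenvalue and it has modulus one. Then $|s|$ is a revival, by (5). Hence $\lim d_N>0$.

*Step 2: a quasi-local operator distinguishes $\Psi$ from $\Psi'$.* If $O$ acts on $\ell$ consecutive sites, cutting the two adjacent bonds gives
$$C^{-\ell}\|O\psi_N\|\le Z_N(t)^{-1/2}\|e^{tH_N/2}O\psi_N\|\le C^{\ell}\|O\psi_N\| .$$
The operator $B=e^{tH_N/2}De^{-tH_N/2}$ annihilates $\Psi'$. Expanding $D=\sum D_j$ as in (3), we find
$$\|B\Psi\|\ge C^{-2k-1}\Big(d_N-\sum_{j>k}\|D_j\|\Big)-\sum_{j>k}C^{2j+1}\|D_j\| .$$
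For a large fixed $k$, this is bounded away from zero as $N\to\infty$.

Now truncate the expansion (3) of $B$ to get a local operator $\tilde B$, and put $A=\tilde B^\dagger\tilde B$. For any $\eta>0$ we can arrange that, for large $N$,
$$\langle\Psi'|A|\Psi'\rangle\le\eta,\qquad \langle\Psi|A|\Psi\rangle\ge3c_0,\qquad \|A\|\le C .$$
Here $A$ is independent of $N$, and $c_0>0$ and $C$ are independent of $\eta$.

*Step 3: the overlap vanishes.* Suppose that $|\langle\Psi|\Psi'\rangle|\ge c_1>0$ along a subsequence. Let $A_L$ be the average of $L$ consecutive translates of $A$. Let $A_L'$ be a translate of $A_L$ whose support is separated from that of $A_L$ by $2k+2$ sites. Let $E$ and $E'$ be the spectral projections for $A_L\le c_0$ and $A_L'\ge2c_0$.

Both vectors are translation invariant. Markov's inequality therefore gives, for small $\eta$,
$$\|E\Psi\|\ge c_1-\|(1-E)\Psi'\|\ge c_1-\sqrt{\eta/c_0}\ge c_1/2,\qquad \|E'\Psi\|^2\ge c_0/C .$$
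Cut three bonds, one between the supports and one on each outer side, all at distance greater than $k$ from the supports. Then $\Psi=W\chi$, where $\chi$ is a product of three unit vectors and $\|W^{\pm1}\|\le C$. The commutators of $W$ with $E$ and $E'$ are $O(\epsilon_k)$.

Since $\|EE'\chi\|=\|E\chi\|\,\|E'\chi\|$, a large fixed $k$ gives $\|EE'\Psi\|\ge c_2>0$, with $c_2$ independent of $L$. Any infinite-volume limit $\omega$ of $\Psi$ along the subsequence thus satisfies
$$\omega\big((A_L-A_L')^2\big)\ge c_0^2c_2^2\quad\text{for all }L .$$
But $\omega$ is translation invariant, so the left side tends to zero by von Neumann's mean ergodic theorem. This is a contradiction. ∎

### The local limit theorem

Near a real point, the eigenvalues of nearly maximal modulus are roots of a polynomial with coefficients analytic in $\zeta$ [10]. They are analytic away from isolated points. On a real interval free of such points, two of their moduli agree either identically or on a countable set.

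So, for all but countably many $t$, each eigenvalue $\lambda_j$ of maximal modulus is analytic near $t$ and has modulus $e^F$ at nearby real points $t'$. Since $|\lambda_j(t'+is)|$ is maximal at $s=0$, the Cauchy–Riemann equations show that $\arg\lambda_j(t')$ is constant. Hence $F$ is analytic near $t$, and $\lambda_j(\zeta)=e^{i\theta_j+F(\zeta)}$ with constant $\theta_j$. By (4), $\sum_je^{iN\theta_j}$ stays away from zero for large $N$. Consequently
$$\frac{Z_N(t+is)}{Z_N(t)}=e^{N[F(t+is)-F(t)]}\,(1+o(1))\quad\text{uniformly for small }|s| . \tag{7}$$
If $F$ were affine near such a $t$, then $|\lambda_j(t+is)|=e^{F(t)}$ for small $s$, contrary to Lemma 1. This proves (A). After discarding countably many more points, we have $F''(t)>0$.

Property (B) now follows by Stone's method [11]. Choose $\kappa_N$ so that $\nu_N$ has mass $\sqrt{2\pi NF''(t)}$. If $g$ is continuous and integrable and $\hat g$ has compact support, then
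$$\int g(u-v)\,d\nu_N(u)=\sqrt{\frac{NF''(t)}{2\pi}}\int\hat g(s)\,e^{-is(v+Nx)}\,\frac{Z_N(t+is)}{Z_N(t)}\,ds .$$
Away from $s=0$ the integrand is exponentially small, by Lemma 1, (6) and the upper semicontinuity of $\varrho$. Near $s=0$, (7) gives a Gaussian bound and a Gaussian limit. The expression is therefore bounded uniformly in $v$ and $N$, and tends to $\int g$ for fixed $v$.

Taking $g\ge1_{[0,1]}$ gives the bound in (B). Convergence on this class of test functions implies vague convergence [11].

## III. Orthogonal Polynomials and the Arcsine Law

The rest of the argument does not involve the lattice or its dimension. Theorem 1 follows from Section II and the next result.

**Theorem 2.** *Let $\mu_N$ be probability measures on $[-J,J]$ satisfying (A) and (B). If $n/N\to z>0$, then $\sigma_N=p_n^2\,d\mu_N$ converges weakly to the arcsine law on $[\alpha(z)-2\beta(z),\,\alpha(z)+2\beta(z)]$. Statements (a), (b) and (d) hold. So does (c), when the $\mu_N$ come from a system with ground state energy density $\mathcal E_0$.*

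We show that limits of $\sigma_N$ are confined to this interval and that their Stieltjes transforms are purely imaginary on it. This plan follows Remling's proof of Rakhmanov's theorem for a fixed measure [12]. The passage to entire functions on the scale $1/N$ is an idea of Lubinsky [13]. In our setting, (B) has to take the place of absolute continuity.

### The equilibrium problem

By (A) and the Gärtner–Ellis theorem [14], $\mu_N$ satisfies the large deviation principle with rate $I$. In particular, for closed $Y$ and continuous $V$,
$$\limsup_N\frac1N\log\int_Ye^{NV}d\mu_N\le\sup_Y\,(V-I). \tag{8}$$
On $(e_-,e_+)$ the function $I$ is finite and strictly convex, with $I'(F'(t))=t$. It is infinite outside $[e_-,e_+]$ and vanishes only at $F'(0)$.

We quote the following facts about the weight $e^{-I/2z}$, which is continuous and log-concave on $[e_-,e_+]$ [15, Theorems I.1.3, IV.1.5, IV.1.10 and Sections I.4–I.5]. There is a measure $\rho_z$ of mass $z$ whose support is an interval $[a(z),b(z)]$. Its potential $U_z(\xi)=\int\log|\xi-y|\,d\rho_z(y)$ is continuous on $\mathbb C$, and for a constant $\ell_z$,
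$$2U_z-I\le\ell_z\ \text{ on }\mathbb R,\qquad\text{with equality on }[a(z),b(z)]. \tag{9}$$
The support maximises the Mhaskar–Saff functional, which on intervals is $-1/2z$ times (2). Since (2) is strictly convex, its minimiser is unique, and $a=\alpha-2\beta$, $b=\alpha+2\beta$.

Outside $[a,b]$ the inequality (9) is strict, because its left side is strictly concave on either side, where finite.

Uniqueness and lower semicontinuity show that the minimiser is continuous in $z>0$. Comparing it with short intervals about $F'(0)$ shows that $[a,b]$ shrinks to that point as $z\to0$. Comparing it with fixed intervals inside $(e_-,e_+)$ shows that $[a,b]\to[e_-,e_+]$ as $z\to\infty$.

### The local scale

Let $n/N$ converge. Call $x=F'(t)$ *regular* if (B) holds at $t$. The total mass of $\nu_N$ is then $O(N)$, so
$$\kappa_N\le e^{N(I(x)+o(1))}. \tag{10}$$
Let $\tau_N$ be $1/N$ times the counting measure of the zeros of $p_n$, and put $G_N(\xi)=\int(y-\xi)^{-1}d\sigma_N(y)$.

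Let $X_N(M)$ be the set of real $x$ such that the Stieltjes transforms of both $\sigma_N$ and $\tau_N$ have modulus at most $M$ at $x+i/N$. By Kolmogorov's weak-type inequality, its complement has Lebesgue measure at most $C/M$.

For regular $x$ define
$$P_N(u)=(N/\kappa_N)^{1/2}\,e^{-tu/2}\,p_n(x+u/N).$$
Then $P_N^2\,d\nu_N=N\,d\sigma_N$, and
$$g_N(w):=G_N(x+w/N)=\int\frac{P_N(u)^2}{u-w}\,d\nu_N(u).$$

**Lemma 2.** *Fix a regular $x$. For those large $N$ with $x\in X_N(M)$, the functions $P_N/|P_N(i)|$ are locally uniformly bounded on $\mathbb C$, and $|P_N(i)|^2\le C\int_{-1}^1P_N^2\,d\nu_N$.*

*Proof.* The zeros $u_j$ of $P_N$ are real, and $|\sum_j(u_j-i)^{-1}|\le M$. Taking the imaginary part gives $\sum_j|u_j-i|^{-2}\le M$. The inequality $|1-\zeta|\le e^{-\operatorname{Re}\zeta+|\zeta|^2/2}$ now yields
$$|P_N(i+w)/P_N(i)|\le e^{(M+|t|)|w|+M|w|^2/2}.$$
If the second claim failed, vague convergence of $\nu_N$ would produce an entire limit function which vanishes on $(-1,1)$ but has modulus one at $i$. ∎

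**Lemma 3.** *If $z>0$ and $\lim n/N\le z$, every weak limit of $\sigma_N$ is supported in $[a(z),b(z)]$.*

*Proof.* Let $e^{N\gamma_N}$ be the leading coefficient of $p_n$. It is at least $(2J)^{-n}$. Pass to a subsequence on which $\gamma_N\to\gamma\in(-\infty,\infty]$ and $\tau_N\to\tau$.

The potentials of $\tau_N$ at $x+i/N$ converge in $L^1_{\rm loc}(dx)$ to $V(x)=\int\log|x-y|\,d\tau(y)$. We may assume that they converge almost everywhere. By Fatou's lemma, almost every $x$ lies in $X_N(M)$ infinitely often for some $M$. If such an $x$ is regular, Lemma 2 gives $|p_n(x+i/N)|^2\le C\kappa_N$ for these $N$. By (10), $\gamma$ is finite and
$$2\gamma+2V\le I\quad\text{almost everywhere on }(e_-,e_+).$$
Averaging over shrinking intervals extends this to every point of $(e_-,e_+)$. Thus $2\gamma+2V\le2U_z-\ell_z$ holds $\rho_z$-almost everywhere.

The mass of $\tau$ is at most $z$, so the domination principle [15, Theorem II.3.2] extends this inequality to $\mathbb C$. The principle of descent [15, Theorem I.6.8] then gives
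$$p_n^2\le e^{N(2U_z-\ell_z+o(1))}\quad\text{uniformly on }[-J,J].$$
Now apply (8) and the strict form of (9). ∎

The next lemma says that imaginary-time evolution can be carried out within the Lanczos subspace.

**Lemma 4.** *Let $x=F'(t)$ be regular, with $a(z')<x<b(z')$. There are polynomials $q_N$ of degree less than $z'N$ such that $\Theta_N(u)=e^{-tu/2}q_N(x+u/N)$ tends to $1$ locally uniformly on $\mathbb C$, and $\int|\Theta_N-1|^2d\nu_N\to0$.*

*Proof.* By reflection, assume $t\ge0$. Write $a,b,U,\ell$ for the quantities at $z'$. Choose a monic $Q$ with $\lfloor z'N\rfloor$ distinct zeros in $[a,b]$, whose counting measure divided by $N$ tends to $\rho_{z'}$. By descent, (8) and (9),
$$\int Q^2d\mu_N\le e^{N(\ell+o(1))},\qquad |Q(x+w/N)|^2\le e^{N(\ell+I(x)+o(1))}$$
for bounded $w$. For fixed $c>b$ we have $U(c)\ge U(b)$, so $Q(c)^2\ge e^{N(\ell+I(b)-o(1))}$.

Let $q_N$ interpolate $f(\xi)=e^{Nt(\xi-x)/2}$ at the zeros of $Q$. Closing the contour to the left gives
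$$q_N(\xi)=1_{\operatorname{Re}\xi<c}\,f(\xi)-\frac{Q(\xi)}{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{f(\zeta)\,d\zeta}{Q(\zeta)(\zeta-\xi)} .$$
On the contour, $|Q(c+iy)|\ge Q(c)\,[1+y^2/(c-a)^2]$. Take for $c$ whichever of $b+\eta$ and $b+2\eta$ is farther from $\operatorname{Re}\xi$. Then
$$|q_N(\xi)-f(\xi)|\le C_\eta\,|Q(\xi)|\,\frac{f(b+2\eta)}{Q(b+\eta)}+1_{\operatorname{Re}\xi>b}\,|f(\xi)| .$$
The square of the first term, whether evaluated at $x+w/N$ or integrated against $\kappa_Nd\mu_N$, is at most
$$\exp\big(-N\,[\,I(b)-I(x)-t(b-x)-2t\eta-o(1)\,]\big).$$
For small $\eta$ this tends to zero, by strict convexity of $I$.

The second term vanishes near $x$. By (10), its squared integral is at most $\exp\big(N[F(t+\delta)-F(t)-\delta b+o(1)]\big)$ for any $\delta>0$. For small $\delta$ this also tends to zero, since $F'(t)<b$. ∎

**Lemma 5.** *Let $n/N\to z>z'>0$. Put $\Lambda=2J+1$, $\varepsilon=(z-z')/(2\Lambda)$ and $R(u)=\sin(\varepsilon u)/(\varepsilon u)$. For regular $x\in(a(z'),b(z'))$ and $y\ge1$, along those $N$ with $x\in X_N(M)$,*
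$$\limsup\,|\operatorname{Re}G_N(x+iy/N)|\le\frac{M}{2\varepsilon R(iy)^2}.$$

*Proof.* We have $\int P_N^2(1+u^2)^{-1}d\nu_N=\operatorname{Im}g_N(i)\le M$. By Lemma 2, any subsequence has a further subsequence on which $P_N\to P$ on $\mathbb C$ and $g_N\to g$ on the upper half-plane, both locally uniformly. The function $P$ is entire and real on $\mathbb R$, with $\int P^2(1+u^2)^{-1}du\le M$. Also $\operatorname{Im}g\ge0$.

For any polynomial $r$ of degree at most $n$, orthogonality gives
$$r(\xi)\,G_N(\xi)=p_n(\xi)\int\frac{p_n(\xi')\,r(\xi')}{\xi'-\xi}\,d\mu_N(\xi') . \tag{11}$$
Take $k$ odd with $k/N\to\varepsilon\Lambda$, and put
$$R_N(u)=\frac{\sin\big(k\arcsin(u/\Lambda N)\big)}{ku/\Lambda N}.$$
This is a polynomial of degree $k-1$. It tends to $R$ locally uniformly and is bounded by $C/(1+|u|)$ on $[-\Lambda N,\Lambda N]$.

For fixed real $v$, use $r(x+u/N)=q_N(x+u/N)\,R_N(u-v)$ in (11):
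$$\Theta_N(w)R_N(w-v)\,g_N(w)=P_N(w)\int\frac{P_N(u)\,\Theta_N(u)\,R_N(u-v)}{u-w}\,d\nu_N(u).$$
By Cauchy–Schwarz and Lemma 4, $\Theta_N$ may be replaced by $1$ in the limit. By Cauchy–Schwarz and the bound in (B), the region $|u|>L$ then contributes $O(L^{-1/2})$ uniformly in $N$. Hence
$$R(w-v)\,g(w)=P(w)\int\frac{P(u)R(u-v)}{u-w}\,du . \tag{12}$$

If $P\equiv0$, then $g\equiv0$ and we are done. Otherwise put $K=g/P$. The Cauchy integral in (12) continues to an entire function, because its density is entire. Varying $v$ shows that $K$ is entire. With $K^*(w)=\overline{K(\bar w)}$, the Plemelj formula gives $K-K^*=2\pi iP$. Therefore
$$KK^*=K^2-2\pi i\,g\quad\text{in the upper half-plane}. \tag{13}$$

Take $v=\operatorname{Re}w$ in (12), and use $\int R^2du=\pi/\varepsilon$ and $R(i\operatorname{Im}w)\ge1$. Cauchy–Schwarz gives
$$|K(w)|\le\frac{C(1+|w|)}{\operatorname{Im}w},\qquad |K(iy)|^2\le\frac{\pi M}{\varepsilon R(iy)^2}\quad(y\ge1).$$
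The Herglotz representation gives $|g(w)|\le C(1+|w|)^2/\operatorname{Im}w$ and $g(iy)=O(y)$.

So the entire function $KK^*$, which is symmetric under conjugation, is bounded by $C(1+|w|)^3/|\operatorname{Im}w|^2$. The sub-mean inequality for its logarithm on unit circles shows that it is a polynomial. It is $O(y)$ on the imaginary axis and non-negative on $\mathbb R$, so it is a real constant. Equation (13) now gives $\operatorname{Re}g=\operatorname{Im}(K^2)/2\pi$, and the bound follows. ∎

### Proof of Theorem 2

For regular $x$, the number of points of the support of $\mu_N$ within $1/N$ of $x$ tends to infinity. Integrating over $x$ and using Fatou's lemma, the size of the support divided by $N$ tends to infinity. Thus all the polynomials used above exist.

Let $n/N\to z>0$, and let $\sigma$ be a weak limit of $\sigma_N$, with Stieltjes transform $G$. Fix $z'<z$ and a large $M$. Choose $y$ so that the bound in Lemma 5 is less than $M^{-2}$.

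The function $-1/G_N(\xi)-\xi+\alpha_n$ is the Stieltjes transform of a measure of mass at most $J^2$. By the weak-type inequality, $|G_N(x+iy/N)|\ge1/M$ on $[-J,J]$, outside a set of measure $C/M$. Lemma 5 and dominated convergence then give
$$\limsup_N\int_{a(z')}^{b(z')}\Big|\arg G_N(x+iy/N)-\frac\pi2\Big|\,dx\le\frac CM .$$
The bounded harmonic functions $\arg G_N(\,\cdot+iy/N)$ converge to $\arg G$, so their boundary values converge weak-$*$. Letting $M\to\infty$ and $z'\uparrow z$, we obtain $\arg G(x+i0)=\pi/2$ almost everywhere on $(a(z),b(z))$.

By Lemma 3, this argument is $0$ to the left of the interval and $\pi$ to the right. These boundary values determine $G$ up to a positive factor, which the total mass fixes:
$$G(\xi)=-\frac1{\sqrt{(\xi-a)(\xi-b)}} .$$
This is the transform of the arcsine law.

*(a)* Apply this result to $n+k$ for each fixed integer $k$. The first moments give $\alpha_{n+k}\to\alpha(z)$. Along a subsequence let $\beta_{n+k}^2\to s_k$. The second and fourth central moments give
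$$s_k+s_{k+1}=2\beta^2,\qquad (s_k+s_{k+1})^2+s_{k-1}s_k+s_{k+1}s_{k+2}=6\beta^4 .$$
The first relation makes $s_k$ two-periodic, and the second then reads $s_0s_1=\beta^4$. Hence $s_k=\beta(z)^2$ for all $k$.

If $n/N\to0$, Lemma 3 shows that $\sigma_N$ concentrates at $F'(0)$, so $\alpha_n\to\alpha(0)$ and $\beta_n\to0$. Convergence along all sequences, together with continuity of the limits, gives uniformity.

*(b)* Lemma 3 and the arcsine limit show that the intervals $[a(z),b(z)]$ increase with $z$. So $a(z)$ decreases to $e_-$. Gershgorin's theorem and (a) bound the lowest eigenvalue of $T_n$ below by $a(z)-o(1)$. The last $L\times L$ block of $T_n$ bounds it above by $\alpha(z)-2\beta(z)\cos\frac{\pi}{L+1}+o(1)$. Let $L\to\infty$, or take $L=1$ if $z=0$.

*(c)* We always have $e_-\ge\mathcal E_0$. Since $I$ is infinite below $e_-$ and finite just above it, the large deviation principle shows that the stated condition is equivalent to $e_-=\mathcal E_0$.

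*(d)* The right derivative of (2) with respect to $a$, at fixed $b$, is
$$\frac1{b-a}\Big[\,2z+\frac1\pi\int_a^bI'(x)\sqrt{\frac{b-x}{x-a}}\,dx\Big].$$
By Tonelli's theorem, $\int_{e_-}^{F'(0)}|I'(x)|\,(x-e_-)^{-1/2}dx=2S$.

If $S=\infty$, the derivative is $-\infty$ at $a=e_-$, so the minimiser has $a>e_-$. If $S<\infty$, monotonicity of $I'$ shows that the bracket is at least $2z-2S\sqrt{e_+-e_-}/\pi$ for every admissible $a$. When this is positive, the minimiser has $a=e_-$. ∎

## IV. Examples

### Generic chains

Fix $\phi$ and take $N=2$. The restriction of $H_2$ to the symmetric subspace, which has dimension at least three, ranges linearly over all Hermitian matrices as $h$ varies. For almost every $h$, the state $\phi\otimes\phi$ therefore overlaps three levels with incommensurate gaps, and Theorem 1 applies.

The condition in (c) holds whenever the ground state overlap is at least $e^{-CN}$. This is automatic if each site is given an ancilla and $\phi$ has a reduced density matrix of full rank.

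### The Heisenberg chain

Take $H=\sum_i\mathbf S_i\cdot\mathbf S_{i+1}$ with the Néel state, the case studied numerically in [1]. Each site consists of two spins.

On four spins, the Néel state overlaps the levels $-2$, $-1$ and $1$. On six spins, it overlaps the ground state, at $-1-\sqrt{13}/2$, and the ferromagnetic level $3/2$. The gaps $1$ and $(5+\sqrt{13})/2$ are incommensurate, so there is no revival.

After Marshall's sign change, every matrix element of $\frac14-\mathbf S_i\cdot\mathbf S_{i+1}$ is non-negative. With the energy shifted accordingly, deleting bonds can only decrease $Z_N(t)$ for $t<0$. Cut the ring into open blocks of $\ell$ sites, each with ground state energy $E_\ell$. By the Perron–Frobenius theorem in the sector $S^z=0$, the Néel state of a block has weight $c_\ell>0$ on its ground state. Thus
$$F(t)\ge\frac{tE_\ell+\log c_\ell}{\ell},\qquad t<0 .$$
It follows that $e_-\le E_\ell/\ell$ for every $\ell$, and so $e_-=\mathcal E_0$.

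The Lanczos coefficients of this model therefore converge for all $z$, and (1) gives the exact energy, $\frac14-\log2$ per spin.

### A system with revivals

Take independent spins of size one, with
$$H_N=\sum_jS_j^z,\qquad \phi=\big(\sqrt\delta,\ \sqrt{1-2\delta},\ \sqrt\delta\,\big),\qquad 0<\delta\le\tfrac14 .$$
Every connected moment is exactly proportional to $N$. The ground state has weight $\delta^N$, and $\mathcal E_0=-1$. There is a revival at $s=2\pi$.

**Theorem 3.** *For sufficiently small $\delta$, and every $z\in[\frac32,2)$, the limit $\beta(z)$ does not exist. If $n/N\to z$, then $\min_{k\in\{n,n+1\}}(\alpha_k-2\beta_k)<-1.03$ for all large $N$.*

*Proof.* Let $m_j=\mu_N(\{j/N\})$. Counting configurations gives
$$m_j\ge2^{-N}\delta^{|j|},\qquad \sum_{|i|\ge n/2}m_i\le3^N\delta^{n/2}.$$
Let $L_j$ be the Lagrange basis polynomials for the nodes $j/N$ with $|j|<n/2$. Their degree $d$ is less than $n$, and $|L_j|\le(4N)^d/d!\le e^{4N}$ on $[-1,1]$. Since $p_n$ is orthogonal to $L_j$,
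$$p_n(j/N)\,m_j=-\sum_{|i|\ge n/2}p_n(i/N)\,L_j(i/N)\,m_i .$$
By Cauchy–Schwarz, $p_n(j/N)^2m_j\le(6e^8)^N\delta^{\,n/2-|j|}$.

Choose $\delta$ with $6e^8\delta^{1/50}<1$. Every limit of $\sigma_N$ is then supported on $|x|\ge z/2-1/50\ge0.73$. By symmetry $\alpha_k=0$, so
$$\beta_n^2+\beta_{n+1}^2=\int x^2d\sigma_N\ge0.73^2-o(1).$$
Hence $2\max(\beta_n,\beta_{n+1})>1.03$ for large $N$.

If $\beta_n$ had a limit $\beta(z)$ along all sequences with $n/N\to z$, long blocks of the tri-diagonal matrix would give $2\beta(z)\le\|H_N\|/N=1$. This is a contradiction. ∎

The mechanism is the saturation familiar from discrete orthogonal polynomials [6]. If the single-spin level $+1$ is moved to any irrational value, however close, the revival disappears and Theorem 1 applies.

## V. Conclusions

For spin chains without revival, the tri-diagonal form has a thermodynamic limit at every $z$, given by the variational problem (2). No integrability or small parameter is required. The quantity $\alpha(z)-2\beta(z)$ is the limiting Lanczos estimate of the energy density, and it decreases to $\mathcal E_0$ under an overlap condition which is also necessary. Extensivity alone does not imply the scaling asserted in [1,2], since the existence of the limit can depend on the arithmetic of the spectrum.

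Three questions are left open. The proof gives no rate of convergence in $N$. In higher dimensions, Theorem 2 reduces the problem to (A) and (B), which have been verified here only for chains. Finally, systems with revivals have not been classified; a constrained equilibrium problem is the natural candidate to replace (2) for them.
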